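\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\HH}{\mathbb{H}} \nc{\FF}{\mathbb{F}} \nc{\ZZ}{\mathbb{Z}}
\nc{\ngo}{\mathfrak{n}} \nc{\kg}{\mathfrak{k}} \nc{\sog}{\mathfrak{so}} \nc{\spg}{\mathfrak{sp}}
\nc{\ug}{\mathfrak{u}} \nc{\sug}{\mathfrak{su}} \nc{\glg}{\mathfrak{gl}} \nc{\slg}{\mathfrak{sl}}
\nc{\aca}{\mathcal{A}} \nc{\bca}{\mathcal{B}} \nc{\eca}{\mathcal{E}} \nc{\rca}{\mathcal{R}} \nc{\sca}{\mathcal{S}}
\nc{\Gl}{\mathrm{GL}} \nc{\Sl}{\mathrm{SL}} \nc{\SO}{\mathrm{SO}} \nc{\Spin}{\mathrm{Spin}} \nc{\Cl}{\mathrm{Cl}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle} \nc{\vp}{\varphi}
\nc{\im}{\mathtt{i}} \nc{\jm}{\mathtt{j}} \nc{\unm}{\tfrac{1}{2}}
\nc{\Aut}{\operatorname{Aut}} \nc{\Der}{\operatorname{Der}} \nc{\End}{\operatorname{End}}
\nc{\Ric}{\operatorname{Ric}} \nc{\tr}{\operatorname{tr}} \nc{\Pf}{\operatorname{Pf}}
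\nc{\Diag}{\operatorname{Diag}} \nc{\ad}{\operatorname{ad}} \nc{\Iso}{\operatorname{I}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Nilsolitons and symmetries of nonsingular algebras]{Nilsolitons and symmetries of nonsingular two-step nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nonsingular $2$-step nilpotent Lie algebra, with center of any dimension, admits a nilsoliton if and only if a certain associative algebra built from its bracket is semisimple. We also determine all the types in which every nonsingular algebra admits a nilsoliton. The same associative algebra is used to show that, in each type, the automorphism group has the largest possible dimension precisely for the $H$-type algebras. This answers a question of Lauret and Oscari.
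\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\ngo_1$ and $\ngo_2$ be real vector spaces of dimensions $m$ and $n$. An element $\mu$ of $V_{n,m}:=\Lambda^2\ngo_1^*\otimes\ngo_2$ turns $\ngo=\ngo_1\oplus\ngo_2$ into a $2$-step nilpotent Lie algebra. Given an inner product with $\ngo_1\perp\ngo_2$, one defines $J_\mu:\ngo_2\longrightarrow\sog(\ngo_1)$ by
$$
\la J_\mu(Z)X,Y\ra=\la\mu(X,Y),Z\ra .
$$
The algebra is {\it nonsingular of type} $(n,m)$ when $J_\mu(Z)$ is invertible for all $Z\ne0$. The basic examples are Kaplan's {\it $H$-type} algebras \cite{Kpl}, for which $J_\mu(Z)^2=-\|Z\|^2I$ with respect to some inner product. An inner product is a {\it nilsoliton} if its Ricci operator belongs to $\RR I+\Der(\mu)$. These inner products give the left-invariant Ricci solitons on the corresponding nilpotent group (see \cite{L}).

This paper deals with three questions stemming from the work of J. Lauret and D. Oscari \cite{LO}, the last of which is their question (iii).

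\begin{itemize}
\item[(i)] Can one tell from the bracket whether a nonsingular algebra has a nilsoliton?
\item[(ii)] For which types does a nilsoliton always exist?
\item[(iii)] Do $H$-type algebras have the largest automorphism groups among the nonsingular algebras of their type?
\end{itemize}

According to \cite[Theorem 1.1]{LO}, a nilsoliton on a nonsingular algebra satisfies
\begin{equation}\label{opt}
\sum_i J_\mu(Z_i)^2=aI,\qquad \tr J_\mu(Z_i)J_\mu(Z_j)=b\,\delta_{ij},\qquad a,b<0,
\end{equation}
where $\{Z_i\}$ is an orthonormal basis of $\ngo_2$. Existence is therefore equivalent to the orbit $\Sl_m\times\Sl_n\cdot\mu$ being closed. For $n=2$ the closed orbits are known, thanks to the normal form of pencils (Y. Nikolayevsky \cite{Nkl}, see also \cite[Theorem 1.2]{LO}). There is no such normal form for $n\geq3$, and \cite{LO} treats some families of type $(3,8)$ one at a time.

Let $\aca_\mu\subset\End(\ngo_1)$ be the associative algebra generated by the maps $J_\mu(W)^{-1}J_\mu(Z)$, $W\neq0$. It does not depend on the inner product, and it answers question (i) in every type (see Theorem \ref{main} for a fuller statement).

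\begin{theorem}\label{A}
A nonsingular algebra $\mu$ admits a nilsoliton if and only if $\aca_\mu$ is semisimple.
\end{theorem}

Semisimplicity means that the form $\tr(xy)$ is non-degenerate on $\aca_\mu$, so it can be checked by linear algebra. The criterion holds more generally whenever the Pfaffian form of $\mu$ has closed $\Sl_n$-orbit and compact stabilizer. It does not hold for all $2$-step algebras: it can already fail if the compactness is dropped (Example \ref{sharp}).

Concerning question (ii), let $d_n$ be the dimension of an irreducible real module over the Clifford algebra $\Cl_n$, whose $n$ generators square to $-1$. Thus $d_0,\dots,d_7=1,2,4,4,8,8,8,8$ and $d_{n+8}=16d_n$. Nonsingular algebras of type $(n,m)$ exist exactly when $d_n$ divides $m$.

\begin{theorem}\label{B}
Assume that $d_n$ divides $m$. Every nonsingular algebra of type $(n,m)$ admits a nilsoliton if and only if one of the following holds:
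$$
n=1;\qquad (n,m)=(2,4);\qquad n\equiv3,5,6,7 \pmod 8\ \mbox{ and }\ m=d_n.
$$
\end{theorem}

This applies, for instance, to all nonsingular algebras of types $(5,8)$, $(6,8)$ and $(7,8)$.

We now turn to question (iii). Let $\Aut_0(\mu)\subset\Gl(\ngo_1)$ be the group of graded automorphisms that are the identity on $\ngo_2$. A. Kaplan and A. Tiraboschi \cite{KT} showed that $H$-type algebras maximize $\dim\Aut(\mu)|_{\ngo_2}$, although other algebras do so as well (see \cite{KT} and \cite[Section 5]{LO}). For $n=2$, they embedded $\Aut_0(\mu)$ in the corresponding group of an $H$-type algebra, and they proved that $\dim\Aut(\mu)$ is maximal only for $H$-type. They suggested that the embedding might exist for larger $n$. We prove both statements for all $n$.

\begin{theorem}\label{C}
For any nonsingular algebra $\mu$ there is an $H$-type algebra $\hat\mu$ of the same type such that $\Aut_0(\mu)\subset\Aut_0(\hat\mu)$. Moreover,
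$$
\dim\Aut(\mu)\leq\dim\Aut(\hat\mu),
$$
and equality holds if and only if $\mu$ is of $H$-type.
\end{theorem}

The right-hand side depends only on $(n,m)$ and is given in \eqref{bound}. The inclusion cannot be extended to all graded automorphisms (Remark \ref{noext}). We also obtain the Riemannian counterpart: in each type there is, up to homothety, exactly one nonsingular nilmanifold whose isometry group has maximal dimension, and it is of $H$-type (Theorem \ref{isom}).

Several of our tools are borrowed. The link between semisimplicity, closed orbits and moment maps goes back to M. Artin \cite{Art} and A. King \cite{Kng}. Isometry groups of systems of forms were studied, over finite fields, through algebras with involution and Taft's decomposition by P. Brooksbank and J. Wilson \cite{BW}. The topological input is Adams' theorem on vector fields on spheres, which we use in the manner of Adams, Lax and Phillips \cite{ALP}.

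\section{Invariants of nonsingular algebras}\label{inv}

Any inner product on $\ngo$ can be moved by an automorphism to one with $\ngo_1\perp\ngo_2$, so only these will be considered. We write $J=J_\mu$ when no confusion is possible. The group $\Gl_m\times\Gl_n$ acts on $V_{n,m}$ by $(\psi,\vp)\cdot\mu=\vp\mu(\psi^{-1}\cdot,\psi^{-1}\cdot)$, and
\begin{equation}\label{act}
J_{(\psi,\vp)\cdot\mu}(Z)=(\psi^{-1})^tJ_\mu(\vp^tZ)\psi^{-1}.
\end{equation}

Write $k=2^{4b+c}(2a+1)$ with $0\leq c\leq3$, and set $\rho(k)=2^c+8b$. We need Adams' theorem in the following form (see \cite{Adm,ALP} and \cite[Chapter I]{LM}).

\begin{theorem}\label{adams}
The largest dimension of a space of real $k\times k$ matrices whose nonzero elements are all invertible is $\rho(k)$. Moreover, $n\leq\rho(k)$ if and only if $d_{n-1}$ divides $k$.
\end{theorem}

\subsection{Pfaffian form}
For $m$ even, the {\it Pfaffian form} of $\mu$ is the homogeneous polynomial $f_\mu(Z)=\Pf J_\mu(Z)$, of degree $m/2$ on $\ngo_2$. By \eqref{act},
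\begin{equation}\label{pf}
f_{(\psi,\vp)\cdot\mu}=(\det\psi)^{-1}f_\mu\circ\vp^t .
\end{equation}

\begin{definition}
A nonzero form $f$ on $\RR^n$ is {\it proper} if $\vp\mapsto f\circ\vp$ is a proper map on $\Sl_n$. Equivalently, its $\Sl_n$-orbit is closed and its stabilizer is compact.
\end{definition}

If $\mu$ is nonsingular, then $|f_\mu(Z)|\geq c\|Z\|^{m/2}$ for some $c>0$. A bound on $f_\mu\circ\vp$ then gives a bound on $\vp$, and so $f_\mu$ is proper (this estimate appears in \cite{LO} and \cite{KT}). Forms of degree at least $3$ that define a smooth complex hypersurface are proper too, by \cite[Proposition 4.2]{MFK}.

\subsection{The associative algebra}
Assume that $f_\mu\neq0$, fix $Z_0$ with $J(Z_0)$ invertible, and put
$$
\omega(X,Y)=\la J(Z_0)X,Y\ra,\qquad T(Z)=T_\mu(Z)=J(Z_0)^{-1}J(Z).
$$
Then $\omega$ is a symplectic form on $\ngo_1$ and
\begin{equation}\label{om}
\la\mu(X,Y),Z\ra=\omega(T(Z)X,Y).
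\end{equation}

\begin{definition}
We denote by $\aca_\mu$ the subalgebra of $\End(\ngo_1)$ generated by all the maps $T(Z)$. A subspace of $\ngo_1$ is called {\it invariant} if $\aca_\mu$ preserves it.
\end{definition}

The algebra $\aca_\mu$ contains $I=T(Z_0)$. By Cayley--Hamilton it contains $T(W)^{-1}T(Z)=J(W)^{-1}J(Z)$ whenever $J(W)$ is invertible, so it is independent of $Z_0$. By \eqref{om} and \eqref{act}, it is independent of the inner product, and $\aca_{(\psi,\vp)\cdot\mu}=\psi\aca_\mu\psi^{-1}$. It is semisimple if and only if every invariant subspace has an invariant complement.

Let $x^*$ be the adjoint of $x\in\End(\ngo_1)$ with respect to $\omega$. The skew-symmetry of $\mu$ says that $T(Z)^*=T(Z)$. Hence $*$ is an involution of $\aca_\mu$, and also of its commutant $\eca_\mu\subset\End(\ngo_1)$. It follows from \eqref{om} that
\begin{equation}\label{aut0}
\Aut_0(\mu)=\{\psi\in\eca_\mu:\psi^*\psi=I\}.
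\end{equation}

\subsection{Nilsolitons}
The Ricci operator preserves $\ngo_1$ and $\ngo_2$, and it is given by (see \cite{Ebr})
\begin{equation}\label{ric}
\Ric|_{\ngo_1}=\unm\sum_iJ(Z_i)^2,\qquad \la\Ric Z,W\ra=-\tfrac14\tr J(Z)J(W),\quad Z,W\in\ngo_2 .
\end{equation}
We use the following known fact, valid for any $\mu\ne0$ (see \cite{RS} and \cite[Section 2]{LO}): the orbit $\Sl_m\times\Sl_n\cdot\mu$ is closed if and only if some inner product satisfies \eqref{opt}, and such an inner product is a nilsoliton.

\begin{theorem}\label{main}
Let $\mu\in V_{n,m}$ be an algebra with proper Pfaffian form, for instance a nonsingular one. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\mu$ admits a nilsoliton.
\item[(ii)] Some inner product satisfies \eqref{opt}.
\item[(iii)] $\aca_\mu$ is semisimple.
\item[(iv)] $\Sl_m\cdot\mu$ is closed.
\item[(v)] $\Sl_m\times\Sl_n\cdot\mu$ is closed.
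\end{itemize}
\end{theorem}

\begin{remark}
For nonsingular $\mu$, the equivalence of (i), (ii) and (v) is due to Lauret and Oscari. The proof below replaces their use of strata by a direct computation.
\end{remark}

\begin{proof}
(i)$\Rightarrow$(ii). Let $D_0=\Diag(I_m,2I_n)\in\Der(\mu)$, and write
$$
\Ric=cI+tD_0+D,
$$
where $D=\Diag(B,A)$ is a symmetric derivation with $\tr B=0$. By \eqref{pf}, $f_\mu\circ e^{sA}=f_\mu$ for all $s$. If $A=A_0+\alpha I$ with $\tr A_0=0$, this reads $f_\mu\circ e^{sA_0}=e^{-s\alpha m/2}f_\mu$. Since $0\notin\overline{\Sl_n\cdot f_\mu}$, we get $\alpha=0$, and so $\tr D=\tr D_0D=0$.

The derivation property means that $BJ(Z_i)+J(Z_i)B=J(AZ_i)$. Multiply by $J(Z_i)$, take traces and sum over $i$. By \eqref{ric}, the result is $\tr(\Ric D)=0$. Therefore $\tr D^2=0$ and $D=0$, which gives \eqref{opt}.

(ii)$\Rightarrow$(iii). Let $W$ be an invariant subspace and $W'=J(Z_0)W$, so that $J(Z)W\subset W'$ for all $Z$. Let $P$ and $P'$ be the orthogonal projections onto $W$ and $W'$. In the Hilbert--Schmidt norm, \eqref{opt} gives
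$$
\sum_i\|P'J(Z_i)P\|^2=\sum_i\|J(Z_i)P\|^2=-a\dim W=-a\dim W'=\sum_i\|P'J(Z_i)\|^2 .
$$
Hence $P'J(Z_i)(I-P)=0$, that is, every $J(Z)$ maps $W^\perp$ into $W'^\perp$. Since $J(Z_0)$ does so bijectively, $W^\perp$ is invariant.

(iii)$\Rightarrow$(iv). We first note that the orbit of the linear map $T_\mu$ under conjugation by $\Gl_m$ is closed. Indeed, if $g_kT_\mu g_k^{-1}$ converges, then $g_kxg_k^{-1}$ converges for each $x\in\aca_\mu$. The limit is a representation of $\aca_\mu$ with the same character as $\ngo_1$. As $\aca_\mu$ is semisimple, the two representations are equivalent. The orbit is therefore closed, and hence homeomorphic to $\Gl_m/\eca_\mu^\times$.

Suppose now that $\psi_k\cdot\mu\to\lambda$ with $\psi_k\in\Sl_m$. Then $f_\lambda=f_\mu$, so $J_\lambda(Z_0)$ is invertible and $\psi_kT_\mu\psi_k^{-1}\to T_\lambda$. By the previous paragraph, $\psi_k=g_kc_k^{-1}$, where $g_k\to g$ in $\Gl_m$ and $c_k\in\eca_\mu^\times$. Using \eqref{om},
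$$
\mu(c_k^*c_k\cdot,\cdot)=c_k^{-1}\cdot\mu\longrightarrow g^{-1}\cdot\lambda .
$$
Taking $Z_0$-components, we see that $c_k^*c_k$ converges to an invertible self-adjoint element $h\in\eca_\mu$. Thus $g^{-1}\cdot\lambda=\mu(h\cdot,\cdot)$.

The group $\eca_\mu^\times$ acts on the set of invertible self-adjoint elements of $\eca_\mu$ by $y\mapsto c^*yc$. Its orbits are open, because $x\mapsto x^*y+yx$ maps $\eca_\mu$ onto its self-adjoint part. They are consequently also closed in that set, and so $h=c^*c$ for some $c\in\eca_\mu^\times$. It follows that $\lambda=gc^{-1}\cdot\mu$, and $f_\lambda=f_\mu$ forces $\det(gc^{-1})=1$.

(iv)$\Rightarrow$(v). If $(\psi_k,\vp_k)\cdot\mu\to\lambda$ with $(\psi_k,\vp_k)\in\Sl_m\times\Sl_n$, then $f_\mu\circ\vp_k^t\to f_\lambda$. By properness we may assume that $\vp_k\to\vp\in\Sl_n$. Then $(\psi_k,I)\cdot\mu\to(I,\vp^{-1})\cdot\lambda$, and this limit lies in $\Sl_m\cdot\mu$.

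(v)$\Rightarrow$(i). This is the fact recalled before the statement.
\end{proof}

\begin{example}
For $n=2$, the algebra $\aca_\mu$ is generated by a single map $T(Z)$. A nonsingular $\mu$ thus has a nilsoliton if and only if this map is diagonalizable over $\CC$. This is \cite[Theorem 1.2]{LO}.
\end{example}

\begin{example}\label{sharp}
In Theorem \ref{main} it is not enough to assume that $\Sl_n\cdot f_\mu$ is closed. Define $\mu\in V_{3,18}$ by $J_\mu(x,y,z)=\left[\begin{smallmatrix}0&M\\-M^t&0\end{smallmatrix}\right]$, where
$$
M=\Diag(zI_3+Q,\;xI_3,\;yI_3),\qquad Q=\left[\begin{smallmatrix}0&x&0\\y&0&-x\\0&y&0\end{smallmatrix}\right].
$$
Then $f_\mu=\pm(xyz)^3$. This form is a minimal vector for $\Sl_3$, so its orbit is closed. The matrices $Q$ have no common invariant line or plane, and neither do their transposes. Hence $\ngo_1$ is a sum of irreducible invariant subspaces of dimensions $3$ and $1$, and $\aca_\mu$ is semisimple and noncommutative.

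Substitute $(\epsilon x,\epsilon y,\epsilon^{-2}z)$ for $(x,y,z)$, and multiply the three blocks of $M$ by $\epsilon^2,\epsilon^{-1},\epsilon^{-1}$. We stay in the $\Sl_{18}\times\Sl_3$-orbit, and $Q$ is replaced by $\epsilon^3Q$. The limit as $\epsilon\to0$ has a commutative associative algebra, so the orbit is not closed. The proof of (i)$\Rightarrow$(ii) only used that $0\notin\overline{\Sl_n\cdot f_\mu}$. Therefore $\mu$ has no nilsoliton.
\end{example}

\section{Nonsingular algebras of a given type}\label{types}

In this section we apply Theorem \ref{A} and prove Theorem \ref{B}. A subspace $W\subset\ngo_1$ is called {\it abelian} if $\mu(W,W)=0$.

\subsection{Existence of nilsolitons}

\begin{lemma}\label{sub}
Let $\mu$ be nonsingular of type $(n,m)$. The dimension of any invariant subspace is a multiple of $d_{n-1}$. If $\mu$ has no nilsoliton, then there is a nonzero abelian invariant subspace $W$, and $\det T(Z)|_W$ divides $f_\mu(Z)$.
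\end{lemma}

\begin{proof}
The first claim is Theorem \ref{adams} applied to the restrictions of the maps $T(Z)$.

If there is no nilsoliton, the radical $\rca$ of $\aca_\mu$ is nonzero, and $\rca^*=\rca$. Choose $j\geq1$ with $\rca^j\neq0=\rca^{j+1}$, and let $W=\rca^j\ngo_1$. Then $W$ is invariant and $\omega(W,W)=0$, so it is abelian by \eqref{om}. If $W^\omega\supset W$ is its $\omega$-orthogonal space, the map induced by $T(Z)$ on $\ngo_1/W^\omega$ is dual to $T(Z)|_W$. Hence $(\det T(Z)|_W)^2$ divides $\det T(Z)$, which is a constant multiple of $f_\mu(Z)^2$.
\end{proof}

\begin{corollary}\label{exist}
A nonsingular algebra admits a nilsoliton if $f_\mu$ has no real factor whose degree is a positive multiple of $d_{n-1}$. This is the case if $m=d_{n-1}$, and also if $n=3$, $m\equiv4\pmod 8$ and $f_\mu$ is irreducible.
\end{corollary}

The next result covers the type $(3,8)$ studied in \cite[Section 4]{LO}, as well as the types $(4,8)$ and $(8,16)$.

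\begin{corollary}
A nonsingular algebra with $m=2d_{n-1}$ admits a nilsoliton if and only if every abelian subspace of dimension $m/2$ has an abelian complement in $\ngo_1$.
\end{corollary}

\begin{proof}
An abelian subspace $W$ of dimension $m/2$ is Lagrangian for $\omega$. It is thus invariant by \eqref{om}, and irreducible by Lemma \ref{sub}. If there is no nilsoliton, the lemma provides such a $W$. It has no abelian complement, since otherwise $\ngo_1$ would be a sum of two irreducible subspaces.

Conversely, let $\aca_\mu$ be semisimple, and let $W'$ be an invariant complement to such a $W$. Define $\phi:W'\longrightarrow W$ by $\omega(\phi X,Y)=\omega(X,Y)$ for $X,Y\in W'$. This map commutes with every $T(Z)$. Then $\{X-\unm\phi X:X\in W'\}$ is an invariant Lagrangian complement to $W$, and so it is abelian.
\end{proof}

\subsection{Non-existence of nilsolitons}

\begin{proposition}\label{nonex}
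Let $n\geq2$ and $k=\max\{4,d_{n-1}\}$. If $d_n$ divides $m$ and $m\geq2k$, then there is a curve $\mu_t$ of nonsingular algebras of type $(n,m)$ such that $\mu_0$ is of $H$-type and $\mu_t$ has no nilsoliton for $t\neq0$.
\end{proposition}

\begin{proof}
Take anticommuting $e_1,\dots,e_{n-1}\in\sog(k)$ with $e_i^2=-I$, and $B\in\sog(k)$ with $[e_1,B]\neq0$. For $m=2k$, set
$$
J_{\mu_t}(z)=\begin{bmatrix}0&M(z)\\-M(z)^t&tz_1B\end{bmatrix},\qquad M(z)=z_nI+\sum_{i<n}z_ie_i .
$$
The determinant is $\|z\|^{2k}$, so $\mu_t$ is nonsingular, and $\mu_0$ is of $H$-type. With $Z_0=Z_n$,
$$
T(z)=\begin{bmatrix}M(z)^t&-tz_1B\\0&M(z)\end{bmatrix},\qquad T(Z_1)^2+I=\begin{bmatrix}0&t[e_1,B]\\0&0\end{bmatrix}.
$$
For $t\neq0$, the elements of $\aca_{\mu_t}$ with zero diagonal blocks therefore form a nonzero nilpotent ideal.

In general $d_n$ divides $m-2k$, and we add to $J_{\mu_t}$ an $H$-type diagonal block of that size. The resulting associative algebra has the previous one as a quotient, so it is not semisimple either.
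\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $n=1$ and for $(n,m)=(2,4)$, the only nonsingular algebra is of $H$-type (see \cite[Section 2]{LO}). We have $d_n=d_{n-1}$ if $n\equiv3,5,6,7\pmod 8$, and $d_n=2d_{n-1}$ otherwise. The third case of the theorem thus follows from Corollary \ref{exist}. Every other type satisfies the hypotheses of Proposition \ref{nonex}.
\end{proof}

\section{Automorphisms of nonsingular algebras}\label{aut}

Let $\Aut_{gr}(\mu)$ be the group of automorphisms $\Diag(\psi,\vp)$ with $\psi\in\Sl_m$, and let $\Der_{gr}(\mu)$ and $\Der_0(\mu)$ be the Lie algebras of $\Aut_{gr}(\mu)$ and $\Aut_0(\mu)$. For nonsingular $\mu$, the group $\Aut_{gr}(\mu)$ preserves an inner product on $\ngo_2$ (see \cite[Theorem 2.1]{KT}). Hence, as in \cite{KT} and \cite[Section 5]{LO},
\begin{equation}\label{dim}
\dim\Aut(\mu)=nm+1+\dim\Der_{gr}(\mu),\qquad \dim\Der_{gr}(\mu)/\Der_0(\mu)\leq\tbinom n2 .
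\end{equation}
Given an inner product, let $\kg(\mu)$ be the Lie algebra of skew-symmetric derivations. It consists of the maps $\Diag(B,A)$ with $B\in\sog(m)$, $A\in\sog(n)$ and $[B,J(Z)]=J(AZ)$ for all $Z$. The ideal defined by $A=0$ is denoted by $\kg_0(\mu)$.

For an $H$-type metric algebra these Lie algebras are known (see \cite{Rhm,Sal}). One has $\kg/\kg_0\simeq\Der_{gr}/\Der_0\simeq\sog(n)$. Writing $m=pd_n$, the remaining data are as follows:
$$
\begin{array}{c|c|c|c|c}
n \bmod 8&\Der_0&\gamma_n(p)&\kg_0&\kappa_n(p)\\ \hline
1&\spg(2p,\RR)&p(2p+1)&\ug(p)&p^2\\
2&\spg(2p,\CC)&2p(2p+1)&\spg(p)&p(2p+1)\\
3&\spg(p_+,p_-)&p(2p+1)&\spg(p_+)\oplus\spg(p_-)&p(2p+1)\\
4&\glg(p,\HH)&4p^2&\spg(p)&p(2p+1)\\
5&\sog^*(2p)&p(2p-1)&\ug(p)&p^2\\
6&\sog(p,\CC)&p(p-1)&\sog(p)&p(p-1)/2\\
7&\sog(p_+,p_-)&p(p-1)/2&\sog(p_+)\oplus\sog(p_-)&p(p-1)/2\\
0&\glg(p,\RR)&p^2&\sog(p)&p(p-1)/2
\end{array}
$$
Here $p_++p_-=p$ are the multiplicities of the two irreducible $\Cl_n$-modules that exist when $n\equiv3\pmod4$. We have $\gamma_n(p)=\dim\Der_0$. Also $\dim\kg_0\leq\kappa_n(p)$, with equality if and only if the Clifford module $\ngo_1$ is isotypic. In particular, every $H$-type algebra $\hat\mu$ of type $(n,pd_n)$ satisfies
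\begin{equation}\label{bound}
\dim\Aut(\hat\mu)=nm+1+\tbinom n2+\gamma_n(p).
\end{equation}

The Lie algebra $\kg_0$ acts in the standard way on the multiplicity spaces of the Clifford module. Its weight spaces in $\ngo_1\otimes\CC$ thus have dimension $d_n/2$ for $n\equiv1,\dots,5$ and $d_n$ for $n\equiv6,7,0 \pmod 8$, with one exception: the zero weight occurs twice as often when $n\equiv7$ and $p_\pm$ are both odd. With $l=\lfloor n/2\rfloor$, every weight space $U$ therefore satisfies
\begin{equation}\label{wt}
\dim U=2^l\quad\mbox{if } n\not\equiv7\pmod 8,\qquad \dim U\leq2^{l+1}\quad\mbox{if } n\equiv7\pmod 8.
\end{equation}

\subsection{Spaces of invertible matrices}
For $\FF=\RR,\CC,\HH$, let $M_k(\FF)$ be the space of $k\times k$ matrices, put $x^\dagger=\bar x^t$, and let $H_k(\FF)=\{x:x^\dagger=x\}$. We also consider
\begin{align*}
A_k(\RR)&=\{x:x^t=-x\},& A_k(\CC)&=\{x:x^t=-x\},\\
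S_k(\CC)&=\{x:x^t=x\},& A_k(\HH)&=\{x:x^\dagger=-x\}.
\end{align*}
For a space $\sca$ in one of these ten families, let $r(\sca)$ be the largest dimension of a real subspace whose nonzero elements are invertible. Let $u(\sca)\leq r(\sca)$ be the largest dimension of a real subspace consisting of real multiples of unitary matrices.

We claim no novelty for the next lemma. Its method is that of \cite{ALP}, where six of the families are treated; see \cite{AY} and \cite{KnT} for extensions. A proof is included for completeness.

\begin{lemma}\label{ten}
For each of these spaces, $r(\sca)=u(\sca)$.
\end{lemma}

\begin{proof}
To each arrow $\sca\to\sca'$ below we attach a linear map $\Phi:\sca\oplus\RR\longrightarrow\sca'$:
$$
\begin{array}{l|l}
\sca\to\sca'&\Phi(x,t)\\ \hline
H_k(\RR)\to S_k(\CC),\quad H_k(\CC)\to M_k(\CC)&x+\im t\\
S_k(\CC)\to A_k(\HH)&x\jm+\im t\\
A_k(\RR)\to M_k(\RR),\quad A_k(\HH)\to M_k(\HH)&x+t\\
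M_k(\FF)\to H_{2k}(\FF)&\left[\begin{smallmatrix}t&x\\x^\dagger&-t\end{smallmatrix}\right]\\
H_k(\HH)\to A_{2k}(\CC)&\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right](x_\CC+\im t)\\
A_k(\CC)\to A_{2k}(\RR)&v\mapsto x\bar v+\im tv\ \mbox{ on }\CC^k=\RR^{2k}
\end{array}
$$
Here $(a+b\jm)_\CC=\left[\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right]$. In each case the mixed terms in $\Phi^\dagger\Phi$ cancel, and the singular values of $\Phi(x,t)$ are the numbers $\sqrt{s^2+t^2}$, where $s$ runs over those of $x$. Hence both $r$ and $u$ increase by at least $1$ along each arrow.

Following the arrows backwards, we see that every space lies on a chain $\sca_0\to\sca_1\to\cdots$ starting at one of
$$
H_k(\RR),\quad H_k(\HH),\quad A_k(\CC),\quad A_k(\RR),\quad H_k(\CC),\qquad k\mbox{ odd}.
$$
Put $c=1,1,0,0,1$, respectively. Then $u(\sca_0)\geq c$, and so $u(\sca_j)\geq c+j$ for all $j$. Since $r(\sca_j)-j$ is nondecreasing, it suffices to show that $r(\sca_j)\leq c+j$ for infinitely many $j$.

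The first four chains reach $M_{8k}(\RR)$, $M_{4k}(\RR)$, $M_{2k}(\RR)$, $M_k(\RR)$ at $j=7,3,2,1$, respectively. At these steps $r=c+j$ by Theorem \ref{adams}. The same happens every eight steps, since the size is multiplied by $16$ and $\rho$ increases by $8$. The last chain reaches $M_{2^bk}(\CC)\subset M_{2^{b+1}k}(\RR)$ at $j=2b+1$, and $\rho(2^{b+1}k)=2b+2=c+j$ whenever $4$ divides $b$.
\end{proof}

\begin{proposition}\label{cliff}
Let $(\aca,*)$ be a finite-dimensional real unital algebra with involution. Suppose that $\aca$ has an $n$-dimensional subspace $L\ni1$ whose nonzero elements are self-adjoint and invertible. Then there are self-adjoint $e_1,\dots,e_{n-1}\in\aca$ such that
\begin{equation}\label{car}
e_ie_j+e_je_i=-2\delta_{ij}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $n\geq2$. By Taft's theorem \cite{Tft}, $\aca=\bca\oplus\rca$, where $\rca$ is the radical and $\bca$ is a $*$-invariant semisimple subalgebra, which necessarily contains $1$. Now $\bca$ is the product of its minimal $*$-invariant ideals. The projection of $\aca$ onto each of them is a unital homomorphism commuting with $*$. It preserves invertibility, and so it is injective on $L$. It is therefore enough to treat the case where $\aca$ is one of these factors. There are two possibilities (see \cite[Chapter I]{KMRT}).

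{\it Case 1: $\aca=M_k(\FF)\times M_k(\FF)^{op}$, and $*$ exchanges the factors.} The self-adjoint elements are the pairs $(x,x)$, so $r(M_k(\FF))\geq n$. By Lemma \ref{ten} and polarization, there are $x_0,\dots,x_{n-1}\in M_k(\FF)$ with
\begin{equation}\label{hr}
x_i^\dagger x_j+x_j^\dagger x_i=2\delta_{ij}I .
\end{equation}
The matrices $y_i=x_0^{-1}x_i$, $i\geq1$, satisfy $y_i^\dagger=-y_i$, and hence also \eqref{car}. We take $e_i=(y_i,y_i)$.

{\it Case 2: $\aca=M_k(\FF)$ and $x^*=h^{-1}x^\sigma h$.} Here $\sigma$ is $\dagger$, or possibly the transpose if $\FF=\CC$. Moreover $h^\sigma=\epsilon h$ with $\epsilon=\pm1$, and we may take $\epsilon=1$ if $(\FF,\sigma)=(\CC,\dagger)$. Left multiplication by $h$ maps the self-adjoint elements onto $\sca=\{x:x^\sigma=\epsilon x\}$, which belongs to one of the ten families. Thus $r(\sca)\geq n$, and we obtain $x_0,\dots,x_{n-1}\in\sca$ satisfying \eqref{hr}.

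We claim that $h=g^\sigma x_0g$ for some invertible $g$. All invertible elements of $\sca$ are congruent unless $\sca=H_k(\FF)$, in which case the signature is the only invariant. Since $n\geq2$, both $h\in hL$ and $x_0$ can be joined to their negatives through invertible elements of $\sca$. In the Hermitian case they thus both have signature zero, and the claim follows. The elements
$$
e_i=g^{-1}x_0^{-1}x_ig=h^{-1}(g^\sigma x_ig)
$$
satisfy \eqref{car} by the first expression, and they are self-adjoint by the second.
\end{proof}

\subsection{Comparison with $H$-type algebras}

\begin{proposition}\label{hat}
For any nonsingular $\mu\in V_{n,m}$ there is an $H$-type algebra $\hat\mu\in V_{n,m}$ such that
$$
\aca_{\hat\mu}\subset\aca_\mu,\qquad \Aut_0(\mu)\subset\Aut_0(\hat\mu).
$$
Given a compact subgroup $C\subset\Aut_0(\mu)$, the $H$-type inner product of $\hat\mu$ can be taken $C$-invariant.
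\end{proposition}

\begin{proof}
Apply Proposition \ref{cliff} to $\aca_\mu$ and $L=T(\ngo_2)$. With $e_n:=I$, define
$$
\hat\mu(X,Y)=\sum_{i=1}^n\omega(e_iX,Y)Z_i .
$$
This map is skew-symmetric because $e_i^*=e_i$. The algebra $\aca_{\hat\mu}$ is generated by the $e_i$, so both inclusions hold by \eqref{aut0}.

The elements $e_1,\dots,e_{n-1}$ generate a finite group that commutes with $C$. Choose an inner product $(\cdot,\cdot)$ on $\ngo_1$ invariant under both groups, and write $\omega=(S\cdot,\cdot)$. For $i<n$ the map $e_i$ is skew-symmetric, and $e_i^*=e_i$ says that $Se_i=-e_iS$. Also, $S$ commutes with $C$. Hence $P=(-S^2)^{1/2}$ commutes with $C$ and with every $e_i$. After replacing $(\cdot,\cdot)$ by $(P\cdot,\cdot)$, we may assume that $S^2=-I$. The maps $J_{\hat\mu}(Z_i)=Se_i$, $i=1,\dots,n$, then anticommute and square to $-I$.
\end{proof}

\begin{remark}\label{noext}
One cannot always achieve $\Der_{gr}(\mu)\subset\Der_{gr}(\hat\mu)$. Let $\mu$ be the nonsingular algebra of type $(3,8)$ attached in \cite[Section 5.1]{LO} to the irreducible representation of $\sug(2)$ on $\CC^4$. Then $\sug(2)$ acts by graded derivations, nontrivially on $\ngo_2$, and $\ngo_1\otimes\CC$ is the sum of two copies of that representation. For an $H$-type algebra with $n=3$, any such action on $\ngo_1\otimes\CC$ has the form $\CC^2\otimes E$. By the Clebsch--Gordan rule, this is never a multiple of the irreducible representation $\CC^4$.
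\end{remark}

\subsection{Algebras of maximal symmetry}
The algebra in Remark \ref{noext} shows that condition (a) below does not by itself imply $H$-type, as was observed in \cite{LO}. It does so when combined with (b).

\begin{proposition}\label{rigid}
Let $\mu\in V_{n,m}$ be nonsingular, with an inner product $\ip$ such that
\begin{itemize}
\item[(a)] $\kg(\mu)/\kg_0(\mu)\simeq\sog(n)$;
\item[(b)] $\kg_0(\mu)\supset\kg_0(\hat\mu)$ for some $H$-type algebra $\hat\mu\in V_{n,m}$, taken with its own $H$-type inner product.
\end{itemize}
Then $J_\mu(Z)^2=-\|Z\|^2P^2$, where $P$ is a positive definite symmetric map commuting with every $J_\mu(Z)$. In particular, $\mu$ is of $H$-type for the inner product $\la P\cdot,\cdot\ra$ on $\ngo_1$.
\end{proposition}

\begin{proof}
The case $n=1$ is clear, so let $n\geq2$. The compact Lie algebra $\kg(\mu)$ has an ideal complementary to $\kg_0(\mu)$. By (a), this ideal gives a representation $\theta:\sog(n)\longrightarrow\sog(\ngo_1)$ that commutes with $\kg_0(\mu)$ and satisfies
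\begin{equation}\label{equiv}
[\theta(A),J(Z)]=J(AZ).
\end{equation}
We write the weights of $\sog(n)$ in the usual coordinates $\lambda=(\lambda_1,\dots,\lambda_l)$, so that the vector representation has nonzero weights $\pm\varepsilon_i$.

{\it Step 1: every weight of $\theta$ has the form $(\pm\unm,\dots,\pm\unm)$.} Let $U\subset\ngo_1\otimes\CC$ be a weight space of $\kg_0(\hat\mu)$. By (b), $U$ is preserved by $\theta$ and by every $J(Z)$. Its dimension is controlled by \eqref{wt}.

If $n=2$, then $\kg_0(\hat\mu)=\spg(p)$, and as a $\theta$-module $\ngo_1\otimes\CC$ is a sum of $2p$ copies of the plane $U$. Let $A$ be the standard generator of $\sog(2)$. Being traceless, $\theta(A)$ has eigenvalues $\pm\im\lambda$. By \eqref{equiv}, $\im$ is an eigenvalue of $\ad\theta(A)$, and so $\lambda=\pm\unm$.

Let $n\geq3$. Then $\theta$ integrates to $\Spin(n)$, and $\theta(g)J(Z)\theta(g)^{-1}=J(gZ)$. Let $U_0\subset U$ be the subspace fixed by the kernel of $\Spin(n)\to\SO(n)$. It is an $\SO(n)$-module preserved by every $J(Z)$. Let $F\subset\SO(n)$ be the group of diagonal matrices, which has order $2^{n-1}$, and let $\chi_i$ be its character on $\RR Z_i$. The invertible map $J(Z_i)$ takes the $\chi$-eigenspace of $F$ in $U_0$ onto the $\chi\chi_i$-eigenspace. The $\chi_i$ generate all characters of $F$, so $2^{n-1}$ divides $\dim U_0$. But $\dim U<2^{n-1}$ by \eqref{wt}, and hence $U_0=0$.

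Consequently, all weights of $U$ lie in $(\unm+\ZZ)^l$. Counting sign changes, the Weyl orbit of any of them has at least $2^l$ elements if $n$ is odd, and at least $2^{l-1}$ if $n$ is even.

Suppose that $n$ is odd and that some weight has a coordinate other than $\pm\unm$. Using the Weyl group, we find a weight $\lambda$ with $\lambda_1\geq\tfrac32$. Then $\lambda-\varepsilon_1$ is also a weight, and it has smaller norm. Thus $\dim U\geq2\cdot2^l$, which by \eqref{wt} forces $n\equiv7\pmod 8$. In that case $l\geq3$, and the coordinates of one of these two weights are not all equal in absolute value. Its orbit then has at least $l\cdot2^l>2^{l+1}$ elements, contradicting \eqref{wt}.

Suppose that $n$ is even, and let $\zeta\in\Spin(n)$ be a central element lying over $-I$. Since $\theta(\zeta)$ anticommutes with the invertible map $J(Z_1)$, each of its eigenspaces in $U$ has dimension at most $\unm\dim U=2^{l-1}$. The same bound holds for each irreducible submodule of $U$, whose weights must then form a single Weyl orbit. Looking at root strings, we get $|\lambda_i\pm\lambda_j|\leq1$ for $i\neq j$. Hence $|\lambda_i|=\unm$ for all $i$.

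{\it Step 2.} Let $Z,W\in\ngo_2$ be orthonormal. Let $A\in\sog(n)$ satisfy $AZ=W$, $AW=-Z$, and vanish on $\{Z,W\}^\perp$. By Step 1, $E=2\theta(A)$ satisfies $E^2=-I$, so $E$ anticommutes with every commutator $[E,Y]$. By \eqref{equiv}, it anticommutes with $J(Z)=-\unm[E,J(W)]$, and therefore
$$
J(W)=\unm[E,J(Z)]=EJ(Z).
$$
It follows that $J(W)^2=J(Z)^2$ and $J(Z)J(W)+J(W)J(Z)=0$. The maps $J(Z_1),\dots,J(Z_n)$ thus anticommute and have a common square $-P^2$, with $P$ positive definite. Being a function of $J(Z_i)^2$, the map $P$ commutes with each $J(Z_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\hat\mu$ be as in Proposition \ref{hat}. The inequality follows from \eqref{dim} and \eqref{bound}, and \eqref{bound} also shows that equality holds if $\mu$ is of $H$-type.

Conversely, assume that equality holds. Then $\Der_0(\mu)=\Der_0(\hat\mu)$, and the real algebraic group $G=\Aut_{gr}(\mu)$ satisfies $\dim G|_{\ngo_2}=\binom n2$. In particular, $G$ contains the compact connected group with Lie algebra $\kg_0(\hat\mu)$. Let $K$ be a maximal compact subgroup of $G$ containing this group.

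By \cite{Mst}, $G$ is the semidirect product of a reductive subgroup containing $K$ and a unipotent subgroup. In view of the Cartan decomposition of the former, $G$ is generated by $K$ and by elements whose eigenvalues are all positive. Such elements act trivially on $\ngo_2$, because $G$ preserves an inner product there. Hence $K|_{\ngo_2}=G|_{\ngo_2}$. Any $K$-invariant inner product with $\ngo_1\perp\ngo_2$ now satisfies the hypotheses of Proposition \ref{rigid}, and so $\mu$ is of $H$-type.
\end{proof}

\begin{theorem}\label{isom}
Let $N$ be a simply connected Lie group whose Lie algebra is nonsingular of type $(n,m)$, with $m=pd_n$. For any left-invariant Riemannian metric $g$ on $N$, the isometry group satisfies
$$
\dim\Iso(N,g)\leq m+n+\tbinom n2+\kappa_n(p).
$$
Equality holds if and only if $(N,g)$ is homothetic to the $H$-type group of an isotypic Clifford module.
\end{theorem}

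\begin{proof}
By \cite{Wls}, $\Iso(N,g)$ is the semidirect product of $N$ and the group of orthogonal automorphisms. Its dimension is thus $m+n+\dim\kg(\mu)$. Apply Proposition \ref{hat}, taking for $C$ the group of orthogonal elements of $\Aut_0(\mu)$. We obtain $\kg_0(\mu)\subset\kg_0(\hat\mu)$, which gives the inequality. The table shows that isotypic $H$-type groups attain it.

If equality holds, then Proposition \ref{rigid} applies. The maps $P^{-1}J(Z)$ make $\ngo_1$ into an orthogonal Clifford module, and $\kg_0(\mu)$ consists of the skew-symmetric module maps that commute with $P$. Split the eigenspaces of $P$ into isotypic components, with multiplicities $p_1,\dots,p_s$. Then
$$
\kappa_n(p_1+\dots+p_s)=\dim\kg_0(\mu)=\kappa_n(p_1)+\dots+\kappa_n(p_s).
$$
Since $\kappa_n$ is strictly superadditive, $s=1$. The module is therefore isotypic and $P$ is a scalar, which becomes $1$ after rescaling $g$.
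\end{proof}

When $n\equiv3\pmod4$, the two isotypic modules of dimension $m$ are exchanged by $Z\mapsto-Z$. The extremal nilmanifold in Theorem \ref{isom} is hence unique up to homothety in every type.

\begin{thebibliography}{KMRT}

\bibitem[Ad]{Adm} J. F. Adams, Vector fields on spheres, {\it Ann. of Math.} {\bf 75} (1962), 603--632.

\bibitem[ALP]{ALP} J. F. Adams, P. D. Lax, R. S. Phillips, On matrices whose real linear combinations are nonsingular, {\it Proc. Amer. Math. Soc.} {\bf 16} (1965), 318--322; correction, {\bf 17} (1966), 945--947.

\bibitem[Ar]{Art} M. Artin, On Azumaya algebras and finite dimensional representations of rings, {\it J. Algebra} {\bf 11} (1969), 532--563.

\bibitem[AY]{AY} Y.-H. Au-Yeung, On matrices whose nontrivial real linear combinations are nonsingular, {\it Proc. Amer. Math. Soc.} {\bf 29} (1971), 17--22.

\bibitem[BW]{BW} P. A. Brooksbank, J. B. Wilson, Computing isometry groups of Hermitian maps, {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 1975--1996.

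\bibitem[E]{Ebr} P. Eberlein, Geometry of $2$-step nilpotent groups with a left invariant metric, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 27} (1994), 611--660.

\bibitem[KnT]{KnT} K. Kannaka, K. Tojo, Hurwitz--Radon numbers and proper actions of semisimple Lie groups, arXiv:2602.04544.

\bibitem[Ka]{Kpl} A. Kaplan, Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms, {\it Trans. Amer. Math. Soc.} {\bf 258} (1980), 147--153.

\bibitem[KT]{KT} A. Kaplan, A. Tiraboschi, Automorphisms of non-singular nilpotent Lie algebras, {\it J. Lie Theory} {\bf 23} (2013), 1085--1100. Numbering as in arXiv:1111.5965.

\bibitem[Ki]{Kng} A. D. King, Moduli of representations of finite dimensional algebras, {\it Quart. J. Math. Oxford} {\bf 45} (1994), 515--530.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, {\it The book of involutions}, Amer. Math. Soc., 1998.

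\bibitem[L]{L} J. Lauret, Ricci soliton homogeneous nilmanifolds, {\it Math. Ann.} {\bf 319} (2001), 715--733.

\bibitem[LO]{LO} J. Lauret, D. Oscari, On non-singular $2$-step nilpotent Lie algebras, {\it Math. Res. Lett.} {\bf 21} (2014), 553--583. Numbering as in arXiv:1209.3060.

\bibitem[LM]{LM} H. B. Lawson, M.-L. Michelsohn, {\it Spin geometry}, Princeton Univ. Press, 1989.

\bibitem[M]{Mst} G. D. Mostow, Fully reducible subgroups of algebraic groups, {\it Amer. J. Math.} {\bf 78} (1956), 200--221.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, F. Kirwan, {\it Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[N]{Nkl} Y. Nikolayevsky, Einstein solvmanifolds attached to two-step nilradicals, {\it Math. Z.} {\bf 272} (2012), 675--695.

\bibitem[RS]{RS} R. W. Richardson, P. J. Slodowy, Minimum vectors for real reductive algebraic groups, {\it J. London Math. Soc.} {\bf 42} (1990), 409--429.

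\bibitem[R]{Rhm} C. Riehm, The automorphism group of a composition of quadratic forms, {\it Trans. Amer. Math. Soc.} {\bf 269} (1982), 403--414.

\bibitem[S]{Sal} L. Saal, The automorphism group of a Lie algebra of Heisenberg type, {\it Rend. Sem. Mat. Univ. Politec. Torino} {\bf 54} (1996), 101--113.

\bibitem[T]{Tft} E. J. Taft, Invariant Wedderburn factors, {\it Illinois J. Math.} {\bf 1} (1957), 565--573.

\bibitem[W]{Wls} E. N. Wilson, Isometry groups on homogeneous nilmanifolds, {\it Geom. Dedicata} {\bf 12} (1982), 337--346.

\end{thebibliography}

\end{document}
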